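\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\FCM}{\mathrm{FCM}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Size and Approximability of the\\ Functional Complexity Measure for Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The functional complexity measure $\FCM$ of Meyer-Ortmanns counts the topologically inequivalent graphs that arise when the nodes of a network are resolved. We estimate it for every connected network. If the node degrees $d_v$ have sum $h$ and maximum $\Delta$, then $\FCM$ lies between $W/(C\log\Delta)^h$ and $4^hW$, where $W$ is the product of the $d_v!$ divided by the number of automorphisms. For every $\Delta$ both bounds are optimal up to the constants. The measure can be approximated in polynomial time within a factor $(\log\Delta)^{O(h)}$, whereas approximation within $c^h$ is NP-hard for some $c>1$, even for simple graphs of bounded degree.
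\\
\noindent{\bf Keywords}: networks, functional complexity, detachments, approximate counting
\end{abstract}

\section{Introduction}

Complexity measures for networks have been built from entropies, description lengths and counts of substructures; a survey is given in \cite{survey}. The measure of \cite{standish}, for example, is a description length corrected for the symmetries of the graph. Meyer-Ortmanns \cite{mo} proposed to split the nodes of a network in all admissible ways and to count the topologically inequivalent results. This number, $\FCM$, was defined for the DLCE-graphs of \cite{dlce}, illustrated by small examples, and conjectured to reflect the functional flexibility of the network. It was left open how large the measure is, on which features of the network it depends, and whether it can be computed. We know of no later work that answers these questions.

In graph theory resolutions are called detachments. Nash-Williams \cite{nw} characterized when a connected detachment with prescribed numbers of parts exists, and the difficulty of reaching a given graph class by few splittings has been studied in \cite{fs}. Connected resolutions into vertices of degree two are Euler tours. Counting them is \#P-complete \cite{bw}, but it can be done approximately in randomized polynomial time \cite{cl}. These results do not identify isomorphic outcomes. Counts of isomorphism classes have been treated for other substructures. Lower bounds for non-isomorphic spanning trees were obtained in \cite{lee,bms}, and the hardness of exact counts up to isomorphism is the subject of \cite{gj,pz}.

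We show that, for every connected DLCE-graph, the degrees and the number of automorphisms determine $\ln\FCM$ up to an error of order $h\log\log\Delta$. Here $h$ is the sum and $\Delta$ the maximum of the degrees, and $\ln\FCM$ itself can be of order $h\log\Delta$. The result holds for any combination of the constraints listed in \cite{mo}. The same order of accuracy is reached in polynomial time, and no polynomial-time algorithm has error $o(h)$ unless $\mathrm P=\mathrm{NP}$. Two ideas are borrowed. Ordering the lines around each node in order to remove symmetries is familiar from the enumeration of maps \cite{biz}, and our hardness proof uses the secret sharing scheme of Shamir \cite{shamir}.

Section 2 fixes the notation for graphs and resolutions. Section 3 contains the two-sided bound and some examples, and section 4 the algorithm and the hardness result. Section 5 supplies the background on a packing problem used in section 4; readers who know that problem can omit it. We conclude in section 6.

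\section{DLCE-graphs and their Resolutions}

A DLCE-graph $\Gamma$ consists of vertices, beams and lines. We refer to vertices and beams as \emph{nodes}, and to an attachment of a line to a node as a \emph{leg}. An internal line has two legs at vertices and one at a beam. An external line has a single leg, at a vertex ($\Phi$-line) or at a beam ($U$-line). Thus $\Gamma$ is a set of $h$ legs, each of vertex type or beam type, with one partition into lines and one into nodes. The degree $d_v$ of a node is its number of legs, and $\Delta=\max_v d_v$.

An isomorphism is a bijection of legs which preserves the types and both partitions. Two graphs are isomorphic exactly when they are topologically equivalent in the sense of \cite{mo}. The automorphisms form a group $\Aut\Gamma$ of permutations of the legs, whose order is the symmetry factor known from Feynman graphs. We put
\begin{equation}
W(\Gamma)=\frac{\prod_v d_v!}{|\Aut\Gamma|},
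\end{equation}
where the product runs over vertices and beams.

The \emph{incidence graph} $I(\Gamma)$ has a point for each node, a point for each line, and an edge for each leg. We call $\Gamma$ connected if $I(\Gamma)$ is connected. A \emph{branch} at a node $x$ is a component of $I(\Gamma)-x$ adjacent to $x$, together with the legs joining it to $x$.

If all beams have degree one, we delete them and call $\Gamma$ \emph{ordinary}. This changes neither $W$ nor the measure defined below. An ordinary graph with $m$ lines, all internal, has $h=2m$. In the general arguments we only use that a line has at most three legs.

\paragraph{Resolutions.} A resolution replaces each node by the parts of a partition of its legs. The two ends of a self-line may be separated. The constraints considered in \cite{mo} are:
\begin{itemize}
\item[(C1)] the resolved graph is connected;
\item[(C2)] its vertices, or its beams, or both, have even degrees;
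\item[(C3)] it has no self-lines.
\end{itemize}
Fix any selection of these. Throughout, $\Gamma$ is connected, satisfies the selected constraints and has $\Delta\ge2$. Then $\FCM(\Gamma)$ is the number of isomorphism classes of resolutions that satisfy the constraints. A connected resolution which splits nodes of even degree only into parts of even degree is admissible for every selection.

An \emph{ordering} of $\Gamma$ is a choice of a linear order on the legs of each node. There are $\prod_v d_v!$ orderings, and $\Aut\Gamma$ acts on them.

We write $\log$ for the binary logarithm. The number $B(d)$ of partitions of $d\ge2$ legs satisfies
\begin{equation}\label{bell}
B(d)\le (4d/\log d)^d .
\end{equation}
This follows from $B(d)x^d/d!\le\exp(e^x-1)$ with $x=\ln d$.

\section{Size of the Complexity Measure}

\begin{theorem}\label{main}
For every selection of the constraints,
\begin{equation}
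\frac{W(\Gamma)}{(2^{17}\log\Delta)^h}\;\le\;\FCM(\Gamma)\;\le\;4^h\,W(\Gamma).
\end{equation}
\end{theorem}

\paragraph{The upper bound.} Every resolution is obtained by choosing an ordering and cutting each node into intervals. An ordering can be cut in at most $2^h$ ways, and two orderings in the same orbit of $\Aut\Gamma$ yield the same isomorphism classes. It therefore suffices to show that there are at most $2^hW$ orbits.

Consider an automorphism that preserves a given ordering. The image of a leg determines the images of all legs of its node. For the other legs of its line it leaves two possibilities at most, and only one unless the line has three legs. Since $\Gamma$ is connected, there are at most $h2^{h/3}\le2^h$ such automorphisms. Every orbit thus has at least $2^{-h}|\Aut\Gamma|$ elements, as required. \qed

\paragraph{The lower bound.} We turn each ordering into an admissible resolution by cutting the nodes into intervals of length about $\log\Delta$. We then show that the ordering can be recovered, up to an automorphism, from the isomorphism class of the resolution and a short record.

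Let $L$ be the least even integer with $L\ge\log\Delta$. Then
\[
2\le L\le\Delta,\qquad L\le3\log\Delta,\qquad \Delta\le2^L<4\Delta .
\]
A node is \emph{heavy} if its degree is at least $L$, and \emph{light} otherwise. A resolution is \emph{coarse} if no light node is split and all parts of heavy nodes are heavy. The first lemma says that it is cheap to record where the heavy nodes came from.

\begin{lemma}\label{names}
Let $H$ be a connected graph with $h$ legs. For an isomorphism $\varphi$ from $H$ onto a coarse resolution of $\Gamma$, assign to each heavy node $x$ of $H$ the node of $\Gamma$ that contains $\varphi(x)$. At most $2^{5h}$ different assignments arise in this way.
\end{lemma}

\begin{proof}
We may assume that some $\varphi$ exists. Then $H$ has $t$ heavy nodes, with $1\le t\le h/L$. Fix a minimal subtree $S$ of $I(H)$ containing all of them, and root it at a heavy node. All leaves of $S$ are heavy nodes.

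Each $\varphi$ induces a map $\psi$ from $I(H)$ to $I(\Gamma)$ that preserves adjacency. We count the possible restrictions of $\psi$ to $S$, working down from the root. The root has at most $h$ images. A child of a point $y$ has at most $\deg\psi(y)$ images once $\psi(y)$ is known. This degree never exceeds $2^L$, and it equals $\deg y$ if $y$ is a line or a light node.

Single out one child of every point that has children. Those singled out below lines and light nodes contribute at most $\prod_y\deg y\le2^{2h}$ choices. At most $t$ children are singled out below heavy nodes. The number of remaining children is one less than the number of leaves, hence less than $t$. Altogether there are at most $h\,2^{2h}\,2^{2Lt}\le2^{5h}$ possibilities.
\end{proof}

Given an ordering $\sigma$, cut each heavy node $v$ into $\lfloor d_v/L\rfloor$ consecutive intervals, numbered in order. All have length $L$ except the last, whose length is between $L$ and $2L-1$. These intervals and the light nodes are called \emph{chunks}. The chunks of a node of even degree have even length. The graph formed by the chunks may be disconnected, and we repair this next.

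\begin{lemma}\label{merge}
For every $\sigma$ there is a connected resolution $R(\sigma)$ whose nodes are unions of chunks, such that each branch at a node $x$ meets $x$ in legs of a single chunk.
\end{lemma}

\begin{proof}
Start with the chunks as nodes, so that the condition on branches holds. As long as the graph is disconnected, some node of $\Gamma$ has two parts $x',x''$ in different components, because $\Gamma$ is connected. Merge them. The branches at the new node are those at $x'$ and those at $x''$. At any other node, at most one branch is enlarged and no two branches are joined. Hence the condition is preserved, while the number of components drops by one.
\end{proof}

The resolution $R(\sigma)$ is coarse, and it is admissible for every selection of the constraints.

\begin{lemma}\label{fibre}
For any graph $H$, at most $|\Aut\Gamma|\,(2^{15}L)^h$ orderings $\sigma$ have $R(\sigma)\cong H$.
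\end{lemma}

\begin{proof}
For each such $\sigma$ fix an isomorphism from $H$ to $R(\sigma)$, and use it to identify the legs of the two graphs. Let $S$ and $t$ be as in the proof of Lemma~\ref{names}.

A branch at a heavy node $x$ that contains no other heavy node is a component of $I(H)$ with all heavy nodes removed, and it is attached only to $x$. Different branches of this sort therefore share no legs. Call such a branch a \emph{twig} if it has fewer than $L$ legs. The twigs depend only on $H$; let $h'$ be their total number of legs. The record of $\sigma$ has four parts.

(i) \emph{For each heavy node of $H$, the node of $\Gamma$ containing it.} By Lemma~\ref{names} there are at most $2^{5h}$ possibilities.

(ii) \emph{For each heavy node $x$ and each branch at $x$ that is not a twig, the number of the chunk in which it meets $x$.} This is well defined by Lemma~\ref{merge}. A branch containing another heavy node contains an edge of $S$ at $x$. The heavy nodes have at most $t$ edges of $S$ towards their parents. They have at most $t$ edges towards their children, since each such edge leads down to a first heavy node, and different edges lead to different ones. So there are at most $2t$ branches of this kind. The other branches in question are disjoint and have at least $L$ legs each, so there are at most $h/L$ of them. A chunk number is at most $2^L$, which gives at most $2^{3h}$ possibilities.

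(iii) \emph{For each leg outside the twigs, its position in its chunk.} There are at most $(2L)^{h-h'}$ possibilities.

(iv) \emph{The twigs, written out in full.} By Lemma~\ref{merge} each twig sits on one chunk. The pairs consisting of a heavy node of $\Gamma$ and a chunk number do not depend on $\sigma$. We list the twigs according to a fixed order of these pairs. We record how many twigs belong to each pair, in at most $\binom{2h}{h}\le2^{2h}$ ways, and the sequence of their sizes, in at most $2^h$ ways.

To describe a twig with $s$ legs, number the legs so that every line is an interval. Specify these intervals, the types of the legs, and the legs which lie at the heavy node, in at most $8^s$ ways. If there are $r$ legs at the heavy node, give their positions in the chunk, in at most $(2L)^r$ ways. The other legs form ordered light nodes. Write them in a row and mark where the nodes end, in at most $2^{s-r}(s-r)!\le(2L)^{s-r}$ ways. Thus a twig has at most $(16L)^s$ descriptions.

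The total number of records is at most
\[
2^{5h}\cdot2^{3h}\cdot(2L)^{h-h'}\cdot2^{3h}(16L)^{h'}\le(2^{15}L)^h .
\]
Now delete the twigs of $H$ and replace them by those written out in (iv). The record gives the order within every light node. For every other leg it gives the heavy node of $\Gamma$, the chunk and the position at which the leg sits. Hence $H$ and the record determine the ordered graph $(\Gamma,\sigma)$ up to isomorphism. Two orderings with the same record therefore differ by an element of $\Aut\Gamma$.
\end{proof}

Summing Lemma~\ref{fibre} over the admissible classes gives
\[
\prod_vd_v!\le\FCM(\Gamma)\,|\Aut\Gamma|\,(2^{15}L)^h .
\]
Since $L\le3\log\Delta$, this completes the proof of Theorem~\ref{main}. \qed

\paragraph{Examples.} When the degrees are comparable, the error in $\ln\FCM$ drops to $O(h)$.

\begin{corollary}\label{regular}
Fix $0<\kappa\le1$. If $\Gamma$ is an ordinary simple graph without external lines and all its degrees are at least $\Delta^\kappa$, then
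\[
\ln\FCM(\Gamma)=\sum_vd_v\ln d_v-h\ln\log\Delta+O_\kappa(h).
\]
In particular $\FCM=(d/\log d)^{2m}\,2^{O(m)}$ for every connected simple $d$-regular graph with $m$ lines and $d\geq 2$.
\end{corollary}

\begin{proof}
The number of vertices is $n\le h/\Delta^\kappa$. Following a spanning tree shows that $|\Aut\Gamma|\le n\Delta^{n-1}=2^{O_\kappa(h)}$, so Theorem~\ref{main} gives the lower bound. The upper bound follows from $\FCM\le\prod_vB(d_v)$, from (\ref{bell}) and from $\log d_v\ge\kappa\log\Delta$.
\end{proof}

Simple $\Delta$-regular graphs thus have $\FCM=W(\log\Delta)^{-h}2^{O(h)}$. A star with $\Delta$ lines has $\FCM=W=1$ under (C1). For every $\Delta$, therefore, only the constants $2^{17}$ and $4$ in Theorem~\ref{main} can be improved.

The symmetry factor can change the leading term. For the complete bipartite graph $K_{a,n}$ with fixed $a<n$ we have $W=(n!)^{a-1}(a!)^{n-1}$, so that
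\[
\ln\FCM(K_{a,n})=(a-1)\,n\ln n+O(n\ln\ln n).
\]
Beams can do so as well. Under (C1) a path with $m$ lines has $\FCM=1$. Joining all its lines by one beam multiplies $W$ by $m!$ and gives $\ln\FCM=m\ln m+O(m\ln\ln m)$.

\section{Computation of the Complexity Measure}

\paragraph{An approximation algorithm.} Computing $|\Aut\Gamma|$ is as hard as testing graph isomorphism \cite{mathon}. At the accuracy of Theorem~\ref{main}, however, only very simple symmetries matter.

Remove the heavy nodes from $I(\Gamma)$. The components, each with its legs at heavy nodes, are called \emph{clusters}. A cluster is \emph{small} if it has at most $\ell=L/\log L$ legs. Two small clusters are \emph{twins} if there is an isomorphism between them that keeps each leg at a heavy node at that same node. Let $\mu_1,\mu_2,\dots$ be the sizes of the twin classes, and put
\[
T=\prod_i\mu_i!\,,\qquad F(\Gamma)=\frac1T\prod_vd_v!\,.
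\]

\begin{theorem}\label{alg}
The number $F(\Gamma)$ can be computed in polynomial time. For every selection of the constraints,
\[
\frac{F(\Gamma)}{(2^9\log\Delta)^{3h}}\le\FCM(\Gamma)\le4^hF(\Gamma).
\]
\end{theorem}

\begin{proof}
Two small clusters can be compared by trying at most $L^\ell=2^L<4\Delta$ bijections. This gives the running time.

Twins can be permuted freely, so $T\le|\Aut\Gamma|$. For a bound in the other direction, apply Lemma~\ref{names} with $H=\Gamma$. It shows that the automorphisms induce at most $2^{5h}$ permutations of the heavy nodes.

An automorphism fixing all heavy nodes permutes each twin class. The image of a cluster which is not small is determined by the image of one of its legs at a heavy node. There are at most $h/\ell$ such clusters. So at most $T\,2^{Lh/\ell}=TL^h$ permutations of the clusters occur.

Finally, an automorphism fixing a cluster with $s$ legs acts on it in at most $(4L)^s$ ways. Indeed, there are $s$ choices for the image of one leg, and then at most $2$ choices for each line and at most $d!\le L^d$ for each light node of degree $d$. Hence
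\[
T\le|\Aut\Gamma|\le T\,(2^7L^2)^h .
\]
Theorem~\ref{main} and $L\le3\log\Delta$ now give the claim.
\end{proof}

\paragraph{Hardness of approximation.} An exponential error cannot be avoided.

\begin{theorem}\label{hard}
Impose (C1), with or without (C3). There are constants $\Delta_0$ and $c>1$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\FCM$ within a factor $c^m$ on all ordinary simple connected graphs with $m$ lines and maximum degree at most $\Delta_0$.
\end{theorem}

We start from the following known type of statement, which is derived in section 5. A \emph{3-path} is a path on three vertices.

\begin{lemma}\label{packing}
There are constants $b\ge3$ and $\varepsilon>0$ with the following property. Let $G=(V,E)$ range over connected simple graphs of maximum degree at most $b$ whose order $n$ is divisible by three. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm distinguishes between
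\begin{itemize}
\item[{\rm(Y)}] $V$ can be partitioned into 3-paths of $G$;
\item[{\rm(N)}] every family of disjoint 3-paths misses at least $\varepsilon n$ vertices.
\end{itemize}
\end{lemma}

We take many copies of $G$ and replace the edges by long paths. Cutting such a path creates many patterns, so it pays to break the copies into many pieces. The copies are marked in such a way that a piece with three vertices reveals the copy it came from, whereas smaller pieces are interchangeable and contribute few inequivalent patterns.

Let $K$ be a large integer and $q$ a prime that is large in terms of $b,\varepsilon,K$. Both are constants, fixed at the end. Put
\[
D=q^3,\qquad N=nD,\qquad j=\lfloor D/\log D\rfloor,\qquad Z=j^N K^{D(|E|-2n/3)} .
\]
The exponent of $K$ is nonnegative because $G$ is connected. Greedily choose $a_v\in\mathbb F_q$ for $v\in V$, so that vertices at distance one or two get different values; this is possible for $q>b^2$. The copies are indexed by the $D$ polynomials $p$ of degree at most two over $\mathbb F_q$, whose values we represent by $1,\dots,q$. The graph $\Gamma$ consists of
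\begin{itemize}
\item a \emph{site} $(v,p)$ for every $v$ and $p$;
\item for every $uv\in E$ and every $p$, a \emph{wire}, which is a path from $(u,p)$ to $(v,p)$ with $K$ inner vertices;
\item at every site $(v,p)$ a \emph{tag}, which is a pendant path with $p(a_v)$ lines;
\item for every $v$ a \emph{hub}, joined by one line to each of the sites $(v,p)$.
\end{itemize}
It is simple and connected. For large $q$ it has maximum degree $D$ and $m\le DN$ lines. To \emph{cut} a wire means to split one of its inner vertices. In a connected resolution each wire is cut at most once, and no inner vertex of a tag is split. The integers $A_1,A_2$ below depend only on $b$.

\begin{lemma}\label{yes}
In case {\rm(Y)}, $\FCM(\Gamma)\ge Z A_1^{-N}$ for all large $q$.
\end{lemma}

\begin{proof}
Reserve $2j$ copies, numbered modulo $2j$, and leave their wires uncut. Split each hub into $j$ numbered parts. Part $i$ receives the lines from the reserved copies $2i-1$ and $2i$, except at one fixed hub, where it receives those from the copies $2i$ and $2i+1$. The reserved copies and all hub parts then form a connected graph.

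Fix a partition of $V$ into 3-paths. In every other copy, cut each of the $|E|-2n/3$ wires outside these paths at an arbitrary inner vertex, and attach each site to an arbitrary part of its hub. All these choices give connected resolutions. For $K^b\le D$ their number is
\[
\bigl(j^nK^{|E|-2n/3}\bigr)^{D-2j}\ge Z\,D^{-4jn}\ge Z\,16^{-N},
\]
where we used $D^j\le2^D$.

For each choice that gives a graph isomorphic to a fixed $H$, fix an isomorphism onto $H$. First record the images of the $jn$ hub parts and the $2jn$ reserved sites. These vertices are connected through hub lines and uncut wires, and we follow a fixed spanning tree of these connections. The first vertex has at most $m+1\le2^N$ images. Each further one has at most $D$, since the first line of a connection determines the rest of it. This gives at most $2^ND^{3jn}\le16^N$ possibilities.

The sites in $H$ are now known, as the neighbours of the hub parts. At each site record which line leads to the hub, which starts the tag, and which belongs to each edge of $G$. There are at most $((b+2)!)^N$ possibilities.

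This record determines the choice. After the hub parts are removed, each component outside the reserved copies contains three sites, which lie over a 3-path of $G$. The adjacent hub parts identify its vertices $v$. The tags give $p(a_v)$ at three distinct points, and hence $p$. The numbers of the hub parts and the lengths of the cut wires then give all choices made at these sites. So we may take $A_1=256\,(b+2)!$.
\end{proof}

\begin{lemma}\label{no}
In case {\rm(N)}, $\FCM(\Gamma)\le Z A_2^{N}K^{-\varepsilon N/6}$ for all large $q$.
\end{lemma}

\begin{proof}
Consider a connected resolution. For each $p$, delete from $G$ the edges whose wires are cut in copy $p$, and call the components \emph{fragments}. Splittings of sites are ignored in this definition. Let $s$ be the total number of fragments with one or two vertices.

Every larger fragment contains a 3-path, so there are at most $(1-\varepsilon)N/3$ larger fragments. The number of uncut wires is at least $N$ minus the number of fragments. The number of cut wires is therefore at most
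\begin{equation}\label{cuts}
D(|E|-2n/3)-\varepsilon N/3+s .
\end{equation}

\emph{Resolutions with $s\le\varepsilon N/6$.} We count these without identifying isomorphic ones. There are at most $B(b+2)^N$ choices at the sites and at most $2^{bN/2}$ choices of the set of cut wires. Each cut has $K$ positions. By (\ref{bell}) there are $B(D)^n\le(8j)^N$ choices at the hubs. With (\ref{cuts}) the total is at most
\[
Z\,\bigl(2^{3+b/2}B(b+2)\bigr)^NK^{-\varepsilon N/6}.
\]

\emph{Resolutions with $s>\varepsilon N/6$.} Let $M$ be a sufficiently large constant depending only on $b$ and $K$. There are at most $M^N$ ways to fix the partitions at all vertices other than the hubs. Fix one of them, and let $\Gamma'$ be the resulting graph, with the hubs unsplit.

The \emph{kind} of a fragment with at most two vertices consists of its vertex set in $G$, its tag lengths, the partitions at its sites, and the positions of the cuts on the wires at its sites. There are at most $Mnq^2=MN/q$ kinds. All wires leaving a fragment are cut, so it is attached to the rest of $\Gamma'$ only at hubs. Fragments of the same kind can thus be permuted by automorphisms of $\Gamma'$ that fix every hub.

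Let $\nu_1,\nu_2,\dots$ be the numbers of fragments of each kind. By $\nu!\ge(\nu/e)^\nu$ and the convexity of $\nu\ln\nu$, these permutations form a group of order
\[
\prod_i\nu_i!\;\ge\;\Bigl(\frac{sq}{eMN}\Bigr)^s\;\ge\;\Bigl(\frac{\varepsilon q}{6eM}\Bigr)^{\varepsilon N/6},
\]
provided that $\varepsilon q\ge6eM$. Every element other than the identity moves a leg of some hub. The group therefore acts freely on the $(D!)^n\le D^N$ ways to order the legs of the hubs.

As in the upper bound of Theorem~\ref{main}, each orbit accounts for at most $2^N$ classes of resolutions of the hubs. Since $D\le6j\log q$, the number of classes in this case is at most
\[
j^N\Bigl[12M\log q\,\Bigl(\frac{6eM}{\varepsilon q}\Bigr)^{\varepsilon/6}\Bigr]^N .
\]
The bracket tends to zero as $q\to\infty$. For large $q$ the expression is thus at most $ZK^{-\varepsilon N/6}$. Adding the two cases proves the lemma.
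\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Choose $K$ with $K^{\varepsilon/6}\ge4A_1A_2$, and then a prime $q$ for which Lemmas~\ref{yes} and \ref{no} hold. The graph $\Gamma$ and the integer $Z$ can be computed from $G$ in polynomial time. We have $\FCM\ge ZA_1^{-N}$ in case (Y) and $\FCM\le4^{-N}ZA_1^{-N}$ in case (N). An approximation within a factor less than $2^N$ separates the two cases. Since $m\le DN$, we can take $\Delta_0=D$ and $c=2^{1/(2D)}$.
\end{proof}

\section{Background of the Packing Problem}

It is known that packing 3-paths is hard to approximate for bounded degree \cite{kann,mt}. For completeness we derive the form needed in Lemma~\ref{packing}, using a standard gadget in the manner of \cite{garey}.

We rely on the theorem of Petrank \cite{petrank} on bounded three-dimensional matching. It provides constants $b\ge3$ and $\varepsilon_0>0$ for which the following problem is NP-hard. Given a family of triples on $3k$ elements, with each element in at most $b$ triples, decide whether $k$ of the triples are disjoint or at most $(1-\varepsilon_0)k$ can be chosen disjoint.

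Take the elements as vertices. For each triple $\{x_1,x_2,x_3\}$ add a gadget with nine new vertices $y_i,z_i,w_i$ $(i=1,2,3)$ and the edges
\[
x_iy_i,\quad y_iz_i,\quad y_iw_i,\quad w_1w_2,\quad w_2w_3 .
\]
The graph has maximum degree at most $b$ and $n\le(3+9b)k$ vertices.

If $k$ disjoint triples exist, use the paths $x_iy_iz_i$ and $w_1w_2w_3$ in their gadgets, and the paths $w_iy_iz_i$ in all other gadgets. This gives a partition into 3-paths.

Conversely, let a family of disjoint 3-paths miss $u$ vertices. Suppose that all nine vertices of a gadget are covered. Then each $z_i$ lies on $x_iy_iz_i$ or on $w_iy_iz_i$. Any $w_i$ left over can only lie on $w_1w_2w_3$. So the gadget uses all three of its elements or none of them.

The fully covered gadgets which use their elements give disjoint triples. An element outside these triples is either uncovered or belongs to the triple of a gadget with an uncovered vertex. There are at most $3u$ such elements. In the second case of Petrank's problem this forces $u\ge\varepsilon_0k\ge\varepsilon n$, where $\varepsilon=\varepsilon_0/(3+9b)$.

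Finally, if (Y) holds then it holds in every component, and if (N) holds then it holds in some component. A component whose order is not divisible by three rules out (Y). An algorithm for the graphs of Lemma~\ref{packing}, applied to each component, would therefore solve Petrank's problem. \qed

\section{Summary and Outlook}

Up to a factor $(\log\Delta)^{O(h)}$, the functional complexity measure of a connected network is the product of the factorials of its degrees, divided by the number of permutations of its twin clusters. At this accuracy it is easy to evaluate and independent of all other details of the wiring. For simple regular graphs it is fixed by the degree and the size up to a factor $2^{O(h)}$, so a lattice and a random graph of the same large degree are not distinguished at leading order. For bounded degree the whole of $\ln\FCM$ is $O(h)$, and Theorem~\ref{hard} shows that it then cannot be computed efficiently with error $o(h)$ unless $\mathrm P=\mathrm{NP}$.

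Some questions remain. The smallest error in $\ln\FCM$ attainable in polynomial time lies between the orders $h$ and $h\log\log\Delta$. Theorem~\ref{main} is sharp, so closing this gap from above needs more information than $W$, $h$ and $\Delta$. Our hardness proof does not cover the parity constraint (C2). Finally, whether inequivalent resolutions correspond to different functions of real networks, as conjectured in \cite{mo}, is an empirical matter that we have not addressed. Theorem~\ref{alg} provides a computable quantity with which it can be tested on networks of large degree.

\end{document}
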